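\documentclass[11pt,a4paper,oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=black]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{dupRACG}{Theorem~\ref{thm:RACG}}
\newtheorem*{dupEpi}{Proposition~\ref{prop:epi}}
\newtheorem*{dupGP}{Theorem~\ref{thm:GP}}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}

\newcommand{\calF}{\mathcal{F}}
\newcommand{\FF}{\mathbb{F}}

\title[Dihedral quotients and right-angled Coxeter groups]{Dihedral quotients and profinite rigidity of right-angled Coxeter groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short elementary proof of the theorem of Corson, Hughes, M\"oller and Varghese that a right-angled Coxeter group (RACG) is distinguished from all other Coxeter groups by its finite quotients. The proof uses dihedral groups, the expansion of a determinant, and the residual finiteness of Coxeter groups. It shows that a single finite $2$-group decides whether a given Coxeter group maps onto a given RACG. We also shorten the proof of the rigidity theorem for graph products of finite groups.
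\end{abstract}

\maketitle

\section{Introduction}

Write $\calF(G)$ for the collection of finite quotients of a group $G$, taken up to isomorphism. A member $G$ of a class of groups $\mathcal{C}$ is \emph{profinitely rigid relative to $\mathcal{C}$} if every $H\in\mathcal{C}$ with $\calF(H)=\calF(G)$ is isomorphic to $G$.

For Coxeter groups, Kropholler--Wilkes \cite{KW} used cup products to show that finite quotients tell any two non-isomorphic RACGs apart. Corson--Hughes--M\"oller--Varghese \cite{CHMV} then proved that a RACG is rigid relative to the class of all Coxeter groups, although it need not be rigid relative to all finitely generated residually finite groups. More recently, Hughes--M\"oller--Varghese \cite{HMV} found further rigid families of Coxeter groups, and Liu \cite{Liu} proved that right-angled Artin groups are rigid relative to Artin groups.

Our main purpose is to give an elementary proof of the rigidity theorem \cite[Theorem~3.8]{CHMV}.

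\begin{dupRACG}
If a Coxeter group $W_\Omega$ has the same finite quotients as a right-angled Coxeter group $W_\Gamma$, then $W_\Omega\cong W_\Gamma$.
\end{dupRACG}

The proof in \cite{CHMV}, which is the only earlier one we know, passes through graph products of finite groups and has three main steps. Non-conjugate finite subgroups are shown to stay non-conjugate in some finite quotient. Profinite Bass--Serre theory is used to show that the profinite completion has no new conjugacy classes of finite subgroups. Finally, the defining graph is reconstructed from the poset of these classes, following Radcliffe \cite{Rad03}.

Our proof needs none of these steps, and it does not use \cite{KW} or profinite groups. The point is that it suffices to find an epimorphism $W_\Omega\to W_\Gamma$, since an epimorphism between finitely generated residually finite groups with the same finite quotients is injective. To find one, we use a finite quotient $Q(\Gamma,N)$ of $W_\Gamma$ which records the abelianisation together with one dihedral group of order $2N$ for each non-edge of $\Gamma$.

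\begin{dupEpi}
Let $W_\Gamma$ be a RACG, let $W_\Omega$ be a Coxeter group, and let $N\geq4$ be a power of $2$ which exceeds every edge label of $\Omega$. If $W_\Omega$ maps onto $Q(\Gamma,N)$, then it maps onto $W_\Gamma$, by a homomorphism sending each vertex of $\Omega$ to a vertex of $\Gamma$ or to $1$.
\end{dupEpi}

A non-zero term of a determinant tells us where to send the generators, and the dihedral groups show that the relations are respected.

Looking for an epimorphism also shortens the proof of the other rigidity theorem, \cite[Theorem~3.6]{CHMV}.

\begin{dupGP}
Two graph products of finite groups with the same finite quotients are isomorphic.
\end{dupGP}

For this second theorem we keep the Bass--Serre step of \cite{CHMV}, which rests on a theorem of Zalesskii--Mel'nikov \cite{ZM}. Conjugacy separability, the reconstruction of the graph, and the decomposition of the vertex groups into directly indecomposable factors all become unnecessary. The flexibility results of \cite{CHMV}, and its results on Higman--Thompson groups, are independent of the two rigidity theorems and we do not revisit them.

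Several of our ingredients have precedents. Flores--Kahrobaei--Koberda--Le~Coz \cite{FKKL} expand a determinant in order to match the vertices of a graph with an arbitrary basis for the first cohomology of its right-angled Artin group. Radcliffe \cite{Rad99} compares two Coxeter generating sets of a RACG through the images of finite subgroups in the abelianisation. The injectivity criterion above is a standard Hopfian argument, and Liu \cite{Liu} uses an argument of this kind to rule out odd labels. The straightening of homomorphisms in the proof of Theorem~\ref{thm:GP} is modelled on Tits' splitting of the automorphism group of a RACG \cite{Tits}; see also \cite{GPR}.

\subsection*{Structure of the paper}
In Section~\ref{sec:groups} we fix notation. In Section~\ref{sec:Hopf} we prove the injectivity criterion, and in Section~\ref{sec:RACG} we prove Theorem~\ref{thm:RACG}. The remaining two subsections concern only graph products. In Section~\ref{sec:profinite} we collect what we need about profinite completions, and in Section~\ref{sec:GP} we prove Theorem~\ref{thm:GP}.

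\section{Coxeter groups and graph products}\label{sec:groups}

All graphs are finite and simplicial. A \emph{clique} is a set of pairwise adjacent vertices. A graph $\Gamma$ in which each edge $e$ carries an integer label $m(e)\geq2$ defines the \emph{Coxeter group}
\[
W_\Gamma=\bigl\langle\, V(\Gamma)\bigm| v^2 \text{ for } v\in V(\Gamma),\ (uv)^{m(\{u,v\})} \text{ for } \{u,v\}\in E(\Gamma)\,\bigr\rangle .
\]
It is \emph{right-angled} when all labels equal $2$. Coxeter groups are finitely generated and linear \cite[Corollary~6.12.11]{Davis}, and therefore residually finite \cite{Malcev}. This is the only result from the literature that the proof of Theorem~\ref{thm:RACG} uses.

Suppose instead that each vertex $v$ of $\Gamma$ carries a finite group $G_v$. The \emph{graph product} $G_\Gamma$ is obtained from the free product of the $G_v$ by making $G_u$ commute with $G_v$ whenever $u$ and $v$ are adjacent. It is residually finite \cite[Corollary~5.4]{Green}. For $X\subseteq V(\Gamma)$ let $G_X$ be the graph product over the subgraph induced on $X$. Killing the vertex groups outside $X$ gives a left inverse to the natural map $G_X\to G_\Gamma$, so $G_X$ is a retract of $G_\Gamma$. If $\Delta$ is a clique, we call the finite group $G_\Delta=\prod_{v\in\Delta}G_v$ a \emph{clique subgroup}. We do not use this name for its conjugates.

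\section{Profinite rigidity}

\subsection{Epimorphisms and finite quotients}\label{sec:Hopf}

The next lemma is well known.

\begin{lemma}\label{lem:Hopf}
Let $G$ be a finitely generated residually finite group and let $\pi\colon G\to H$ be an epimorphism. If $\calF(G)\subseteq\calF(H)$, then $\pi$ is an isomorphism.
\end{lemma}

\begin{proof}
Let $G(n)$ be the intersection of the normal subgroups of $G$ of index at most $n$. There are finitely many of these, so $G/G(n)$ is finite and there is an epimorphism $\rho\colon H\to G/G(n)$. The normal subgroups of $G/G(n)$ of index at most $n$ intersect trivially. Pulling them back along $\rho\pi$ shows that $\ker(\rho\pi)\supseteq G(n)$. These two subgroups have the same finite index in $G$, so they are equal. Thus $\ker\pi\subseteq G(n)$ for every $n$, and $\bigcap_n G(n)=1$ by residual finiteness.
\end{proof}

\subsection{Rigidity of RACGs}\label{sec:RACG}

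Let $W_\Gamma$ be a RACG with vertex set $V$, and let $N\geq4$ be a power of $2$. Write $D=\langle a,b\mid a^2,b^2,(ab)^N\rangle$ for the dihedral group of order $2N$. Consider the following homomorphisms.
\begin{enumerate}
\item The epimorphism $\chi\colon W_\Gamma\to\FF_2^V$ whose $v$-coordinate counts the occurrences of the letter $v$ modulo $2$.
\item For distinct non-adjacent $u,v\in V$, the map $\delta_{uv}\colon W_\Gamma\to D$ sending $u$ to $a$, $v$ to $b$, and all other vertices to $1$. It is well defined because it kills at least one end of every edge.
\end{enumerate}
Define $Q(\Gamma,N)$ to be the quotient of $W_\Gamma$ by the intersection of the kernels of all these maps. It is a finite $2$-group, and $\chi$ and the $\delta_{uv}$ descend to it.

\begin{lemma}\label{lem:dihedral}
Let $u,v\in V$ be distinct. Suppose that $x\in Q(\Gamma,N)$ has order less than $N$ and that the $u$- and $v$-coordinates of $\chi(x)$ both equal $1$. Then $u$ and $v$ are adjacent.
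\end{lemma}

\begin{proof}
Suppose not. Then $\delta_{uv}(x)$ is represented by a word in which each of $a$ and $b$ occurs an odd number of times. Cancelling subwords $aa$ and $bb$ leaves $(ab)^k$ or $(ba)^k$ with $k$ odd. Since $N$ is a power of $2$, this element has order $N$, which exceeds the order of $x$. This is a contradiction.
\end{proof}

\begin{prop}\label{prop:epi}
Let $W_\Gamma$ be a RACG, let $W_\Omega$ be a Coxeter group, and let $N\geq4$ be a power of $2$ which exceeds every edge label of $\Omega$. If $W_\Omega$ maps onto $Q(\Gamma,N)$, then it maps onto $W_\Gamma$, by a homomorphism sending each vertex of $\Omega$ to a vertex of $\Gamma$ or to $1$.
\end{prop}

\begin{proof}
Let $f\colon W_\Omega\to Q(\Gamma,N)$ be an epimorphism, and put $\bar s=\chi(f(s))$ for $s\in V(\Omega)$. These vectors span $\FF_2^V$, so some of them form a basis. The determinant of this basis is non-zero, so at least one term of its expansion as a sum over permutations is non-zero. In other words, the basis can be indexed as $(z_v)_{v\in V}$ in such a way that the $v$-coordinate of $z_v$ is $1$ for every $v$. Define $\pi\colon V(\Omega)\to W_\Gamma$ by
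\[
\pi(s)=\begin{cases} v & \text{if } \bar s=z_v,\\ 1 & \text{if $\bar s$ is not in the basis.}\end{cases}
\]
Every $v\in V$ is a value of $\pi$, and $\pi(s)^2=1$ for all $s$. It remains to check that $(\pi(s)\pi(t))^m=1$ for each edge $\{s,t\}$ of $\Omega$ with label $m$.

\smallskip
\noindent\emph{Case 1: $m$ is odd.} The relation $(st)^m=1$ gives $\bar s+\bar t=m(\bar s+\bar t)=0$. Hence $\bar s=\bar t$, so $\pi(s)=\pi(t)$ and $\pi(s)\pi(t)=1$.

\smallskip
\noindent\emph{Case 2: $m$ is even.} It is enough to show that $\pi(s)$ and $\pi(t)$ commute. This is clear unless they are distinct vertices, say $\pi(s)=u$ and $\pi(t)=v$. The pair formed by the $u$- and $v$-coordinates then has the form $(1,*)$ for $\bar s=z_u$ and $(*,1)$ for $\bar t=z_v$. So this pair equals $(1,1)$ for one of $\bar s$, $\bar t$ and $\bar s+\bar t$. These vectors are the images under $\chi$ of $f(s)$, $f(t)$ and $f(st)$, each of which has order at most $m<N$. By Lemma~\ref{lem:dihedral} the vertices $u$ and $v$ are adjacent, so they commute in $W_\Gamma$.
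\end{proof}

The main theorem now follows.

\begin{thm}\label{thm:RACG}
If a Coxeter group $W_\Omega$ has the same finite quotients as a right-angled Coxeter group $W_\Gamma$, then $W_\Omega\cong W_\Gamma$.
\end{thm}

\begin{proof}
Choose a power of two $N\geq4$ exceeding every label of $\Omega$. The finite group $Q(\Gamma,N)$ is a quotient of $W_\Gamma$, and hence of $W_\Omega$. Proposition~\ref{prop:epi} gives an epimorphism $\pi\colon W_\Omega\to W_\Gamma$, and Lemma~\ref{lem:Hopf} shows that it is an isomorphism.
\end{proof}

\begin{remark}
The proof also identifies the defining graphs. In a Coxeter group the vertices are distinct involutions, and the order of a product of two distinct vertices is the label of the edge between them, or $\infty$ if there is no edge \cite[\S5.3]{Humphreys}. So the isomorphism $\pi$ restricts to an isomorphism of labelled graphs $\Omega\to\Gamma$.
\end{remark}

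\subsection{Finite subgroups of profinite completions}\label{sec:profinite}

We turn to graph products. Denote by $\widehat G$ the profinite completion of $G$. When $G$ is residually finite we regard it as a subgroup of $\widehat G$. We need two classical theorems.

\begin{thm}[{\cite{DFPR}}]\label{thm:DFPR}
Finitely generated groups with the same finite quotients have isomorphic profinite completions.
\end{thm}

\begin{thm}[{\cite[\S5.6]{ZM}}]\label{thm:ZM}
Let $\mathbf G$ be the pushout, in the category of profinite groups, of $\mathbf A$ and $\mathbf B$ over a common closed subgroup $\mathbf C$. Assume that $\mathbf A$ and $\mathbf B$ embed in $\mathbf G$. Then every finite subgroup of $\mathbf G$ is conjugate into $\mathbf A$ or into $\mathbf B$.
\end{thm}

Let $G=G_\Gamma$ be a graph product of finite groups, with vertex set $V$. The following lemma is the step that we share with \cite[Proposition~3.5]{CHMV}, and we include its proof.

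\begin{lemma}\label{lem:clique}
Every finite subgroup of $\widehat G$ is conjugate in $\widehat G$ into a clique subgroup of $G$.
\end{lemma}

\begin{proof}
We induct on $|V|$. If $V$ is a clique, then $\widehat G=G$ is itself a clique subgroup. Otherwise choose distinct non-adjacent vertices $u,v$, and put $A=G_{V-\{u\}}$, $B=G_{V-\{v\}}$ and $C=G_{V-\{u,v\}}$. Comparing presentations gives $G=A*_CB$. By the universal property of the completion, $\widehat G$ is the profinite pushout of $\widehat A$ and $\widehat B$ over $\widehat C$. All four maps in the pushout square are injective, because retractions extend to completions. By Theorem~\ref{thm:ZM} a finite subgroup of $\widehat G$ is conjugate into $\widehat A$ or $\widehat B$, and the inductive hypothesis applies.
\end{proof}

\subsection{Rigidity of graph products}\label{sec:GP}

Keep the notation above. Let $q\colon\widehat G\to\prod_{v\in V}G_v$ extend the natural projection of $G$, and let $K\subseteq G$ be the union of the clique subgroups. An element $x\in K$ is the product of the coordinates of $q(x)$, so $q$ is injective on $K$. Note also that $q(G_\Delta)$ is a direct factor of $\prod_v G_v$ for each clique $\Delta$, and in particular is normal.

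\begin{lemma}\label{lem:flat}
For each $x\in\widehat G$ of finite order there is a unique $x^\flat\in K$ with $q(x^\flat)=q(x)$. On any finite subgroup $F\leqslant\widehat G$, the map $x\mapsto x^\flat$ is conjugation by a single element of $\widehat G$, and its image lies in a clique subgroup.
\end{lemma}

\begin{proof}
Uniqueness holds because $q$ is injective on $K$. Given $F$, Lemma~\ref{lem:clique} provides $h\in\widehat G$ and a clique $\Delta$ with $hFh^{-1}\leqslant G_\Delta$. By normality, $q(F)\leqslant q(G_\Delta)$. Multiplying $h$ on the left by an element of $G_\Delta$, we may assume that the coordinates of $q(h)$ in $\Delta$ are trivial. Then $q(h)$ centralises $q(F)$. So for every $x\in F$ the element $hxh^{-1}\in G_\Delta$ has the same image under $q$ as $x$, and it is the required $x^\flat$.
\end{proof}

\begin{thm}\label{thm:GP}
Two graph products of finite groups with the same finite quotients are isomorphic.
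\end{thm}

\begin{proof}
Call the two groups $G$ and $H$. By Theorem~\ref{thm:DFPR} there is an isomorphism $\varphi\colon\widehat G\to\widehat H$. By Lemma~\ref{lem:flat}, applied to $H$, the formula
\[
\alpha(x)=\varphi(x)^\flat
\]
defines a homomorphism from each clique subgroup of $G$ to $H$. The formula does not depend on the clique, and each defining relation of $G$ is a relation in a clique subgroup. So these maps extend to a homomorphism $\alpha\colon G\to H$. In the same way there is a homomorphism $\beta\colon H\to G$ with $\beta(y)=\varphi^{-1}(y)^\flat$ for all $y$ in clique subgroups of $H$.

Let $G_v$ be a vertex group of $G$. By Lemma~\ref{lem:flat}, the group $\alpha(G_v)$ lies in a clique subgroup of $H$ and is conjugate in $\widehat H$ to $\varphi(G_v)$. By the same lemma, $L=\beta(\alpha(G_v))$ lies in $K$ and is conjugate in $\widehat G$ to $\varphi^{-1}(\alpha(G_v))$, hence to $G_v$. Since $q(G_v)$ is normal, we get $q(L)=q(G_v)$. Since $q$ is injective on $K$, it follows that $L=G_v$.

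Thus the image of $\beta$ contains every vertex group, so $\beta$ is an epimorphism. By Lemma~\ref{lem:Hopf} it is an isomorphism.
\end{proof}

\end{document}
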